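\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\A{\mathcal{A}}
\def\Y{\mathcal{Y}}
\def\B{\mathbf{B}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The Empirical Implications of Privacy-Aware Choice\\ with a Bayesian Observer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cummings, Echenique and Wierman proved that any choice data are compatible with any ranking of the alternatives, once the consumer has monotone and separable preferences for privacy. Those preferences are otherwise arbitrary, and are constructed separately for each finite level of strategic reasoning. We prove that the conclusion holds when the privacy loss is any given measure of what a Bayesian observer learns. A single prior and a single utility function explain the data at all levels at once, and also in an equilibrium that is unique among those with full support. We determine exactly when the consumer's cardinal utility can be prescribed as well: at level one, if and only if the loss is Kullback--Leibler divergence up to scale, and at each higher level, if and only if the loss is unbounded. Kullback--Leibler divergence is also the only loss under which all positive market shares are equilibrium outcomes. Finally, the additive model, proposed as a remedy, reveals nothing about preferences over objects at any level.
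\end{abstract}

\section{Introduction}

This paper asks whether privacy concerns can still explain every behavior when privacy is measured by what an observer actually learns. We find that they can, and we identify the measures of privacy for which the strongest forms of this statement hold.

Recall the story told by Cummings, Echenique and Wierman \cite{CEW}, henceforth CEW. Alice picks a blog from a menu while Big Brother (BB) looks on. She cares about the blog, and also about what BB will conclude. At level $1$ she expects him to take her choice at face value. At level $k$ she expects him to treat her as a level-$(k-1)$ consumer. The main theorem of CEW says that for each $k\geq1$, every pattern of choices is consistent with every ranking of the blogs, even if her privacy preferences are monotone and separable.

BB has two natural objections. One is that Alice's excuse is too flexible. Apart from monotonicity, she may rank disclosures in any way, with no regard to how informative they are. The other is that the BB she imagines is always wrong about her, since he places her one level too low. Her choices might become informative once her loss is tied to his beliefs and those beliefs are correct.

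We grant both objections. BB has a prior over utility functions and uses Bayes' rule. If he expected Alice's choice with probability $p$, she loses $g(p)$, where $g$ is a decreasing function that is \emph{fixed before the data are seen}. The leading case is $g(p)=-\log p$, the Kullback--Leibler divergence of his posterior from his prior. The same prior and the same $g$ generate every level of the hierarchy, as well as a level $\infty$ at which BB's expectations are correct. At each finite level, the resulting preferences are a special case of those in CEW.

The table lists the losses $g$ under which every data set can be explained. Each entry is necessary and sufficient.

\begin{center}
\begin{tabular}{lll}
\hline
To be explained & Level of reasoning & Losses\\
\hline
any choices, any ranking & all of $1,2,\dots,\infty$ at once & all\\
any choices, any utility function & all of $1,2,\dots,\infty$ at once & logarithmic\\
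any choices, any utility function & $1$ & logarithmic\\
any choices, any utility function & any one of $2,3,\dots,\infty$ & unbounded\\
any positive market shares & $\infty$ & logarithmic\\
\hline
\end{tabular}
\end{center}

The first four rows are Theorem~\ref{thm:main}, and the first row alone implies the theorem of CEW. The last row is Theorem~\ref{thm:pop}. In the first two rows and the last, the equilibrium is unique among those with full support, and it is the limit of level-$k$ reasoning. These results have three consequences.

First, sophistication does not rescue BB. Under logarithmic loss, any behavior can be the equilibrium behavior of nearly the whole population, while the prior is arbitrarily close to one fixed logit distribution. BB's correct posterior over rankings is then nearly uniform (Corollary~\ref{cor:typical}).

Second, the measure of privacy matters for empirical work. The most familiar measure is the only one that places no restriction on market shares.

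Third, being testable is different from being informative. CEW show that an additive model can be refuted at level $1$, and suggest estimating its parameters. We show that data consistent with that model are consistent with every utility over objects, and that from level $2$ on the model cannot be refuted (Proposition~\ref{prop:add}).

\section{Modeling Bayesian privacy preferences}

\subsection{The setting}

We begin with the framework of \cite{CEW}. The set $X$ of alternatives is finite, with $n=|X|\geq2$. A \emph{menu} is a nonempty subset of $X$. A \emph{choice problem} $(X,\A,c)$ consists of a family $\A$ of menus and a choice $c(A)\in A$ for each $A\in\A$. When constructing a rationalization we may extend $c$ arbitrarily, so we then take $\A$ to contain all menus.

Let $\B(Y)$ be the set of binary relations on $Y$. Put $\Y^0=X$ and $\Y^k=X\times\B(\Y^{k-1})$. An observer who takes the consumer to be of level $k$, and sees her choose $x$ from $A$, infers the relation $T^k(A,x)$, where
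\begin{align*}
T^0(A,x)&=\{(x,y):y\in A\setminus\{x\}\},\\
T^k(A,x)&=\bigl\{\bigl((x,T^{k-1}(A,x)),(y,T^{k-1}(A,y))\bigr):y\in A\setminus\{x\}\bigr\}.
\end{align*}
A linear order $\succeq^k$ on $\Y^k$ is \emph{monotone} if $(x,B)\succ^k(x,B')$ whenever $B\subsetneq B'$. It is \emph{separable} if, in addition, its ranking of $(x,B)$ and $(y,B)$ does not depend on $B$; this common ranking is its \emph{projection} on $X$. It \emph{level-$k$ rationalizes} the choice problem if it contains $T^k(A,c(A))$ for all $A\in\A$. Theorem~1 of \cite{CEW} states that for every $k\geq1$, every choice problem is level-$k$ rationalized by a separable order with any prescribed projection.

\subsection{Preliminaries}

Let $\Delta_A\subseteq\R^X$ be the set of probability vectors supported in $A$, and let $\Delta_A^\circ$ consist of those with support exactly $A$. For $p\in\Delta_A$, $\min p$ denotes the minimum over $A$. We write $\mathbf 1_A$ for the indicator vector of $A$, and $\osc u=\max u-\min u$.

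A \emph{type} is a utility function $t\in\R^X$. A \emph{prior} is a probability measure on $\R^X$ with a continuous, everywhere positive density. Given a prior $\mu$, a menu $A$ and $v\in\R^A$, define $F^\mu_A(v)\in\Delta_A^\circ$ by
\[
F^\mu_A(v)(x)=\mu\{t: t(x)+v(x)>t(y)+v(y)\text{ for all }y\in A\setminus\{x\}\}.
\]
Ties have probability zero, so $F_A^\mu$ is continuous. We write $\mu^\sigma$ for the law of $\sigma t$ when $t$ has law $\mu$. The \emph{logit prior} $\gamma$ is the one under which the variables $e^{-t(x)}$ are independent standard exponentials.

Our constructions rest on two lemmas. The first turns any smooth function on the simplex into a perturbation of the logit prior. Recovering a density from a mixed derivative, as the proof does, is a standard device in discrete choice \cite{McF78,FMB13}.

\begin{lemma}\label{lem:logit}
Let $H:\R^X\to\R$ be smooth, and put $R_x(p)=\partial_xH(p)-\langle p,\nabla H(p)\rangle$. There is $C>0$ such that, for $0<\eps<1/C$, some prior $\mu_\eps$ satisfies $|d\mu_\eps/d\gamma-1|\leq C\eps$ and
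\begin{equation}\label{eq:rep}
F^{\mu_\eps}_A(\log p)(x)=p(x)\bigl(1+\eps R_x(p)\bigr)
\end{equation}
for all menus $A$, all $p\in\Delta_A^\circ$ and all $x\in A$.
\end{lemma}

\begin{proof}
Write $|w|=\sum_xw_x$, and on $\{|w|>0\}$ let $G(w)=\log|w|+\eps H(w/|w|)$. Differentiating once in each variable gives
\[
\psi(w):=(-1)^{n-1}\Bigl(\prod_{x\in X}\partial_x\Bigr)G(w)=\frac{(n-1)!}{|w|^n}\bigl(1+\eps h(w)\bigr),
\]
where $h$ is smooth, homogeneous of degree $0$ and independent of $\eps$. Choose $C>0$ to bound $|h|$ on the compact set $\Delta_X$. Give $(0,\infty)^X$ the measure with density $e^{-|\tau|}(1+\eps h(\tau))$, and let $\mu_\eps$ be its image under $t(x)=-\log\tau_x$.

The event defining $F_A^{\mu_\eps}(\log p)(x)$ is that $\tau_y/\tau_x>p(y)/p(x)$ for all $y\in X\setminus\{x\}$; for $y\notin A$ this condition is vacuous. Substitute $\tau=rz$ with $z_x=p(x)$ held fixed, so that $d\tau=p(x)r^{n-1}\,dr\,dz_{-x}$. Integrating out $r$, the event has measure
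\[
p(x)\int_{\{z_y>p(y)\ \forall y\neq x\}}\psi(z)\,dz_{-x}=p(x)\,\partial_xG(p)=p(x)\bigl(1+\eps R_x(p)\bigr).
\]
For the first equality, integrate one variable at a time. The terms at infinity vanish because each derivative of $G$ of order $j\geq1$ is $O(|z|^{-j})$ on the orthant. Since $\sum_xp(x)R_x(p)=0$, the total mass of $\mu_\eps$ is one.
\end{proof}

The second lemma lets us choose $H$ independently on the different faces of the simplex, while keeping it concave.

\begin{lemma}\label{lem:glue}
For each menu $A$, let $K_A\subseteq\Delta_A^\circ$ be compact and let $m_A\in K_A$. There are $M>0$ and a smooth, strictly concave $H:\R^X\to\R$ such that
\[
\nabla H(p)=m_A-p+M\mathbf 1_{X\setminus A}\qquad\text{for all $A$ and all }p\in K_A.
\]
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\min p\geq\eta$ on every $K_A$. Let $M=(2n+2)/\eta$ and
\[
\ell_A(p)=2|A|+\langle m_A+M\mathbf 1_{X\setminus A},\,p\rangle .
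\]
Take $p\in K_A$. Then $\ell_A(p)\leq2|A|+1$. If $B\supsetneq A$, then $\ell_B(p)\geq2|A|+2$. If $B\not\supseteq A$, then $\ell_B(p)\geq M\eta=2n+2$. So the concave function $\min_B\ell_B$ equals $\ell_A$ on a neighborhood of $K_A$. Convolve it with a smooth probability density supported in a small enough ball. The result $L$ is smooth and concave, and $\nabla L=\nabla\ell_A$ on $K_A$. Take $H(p)=L(p)-\frac12\|p\|_2^2$.
\end{proof}

\subsection{The model}

When the observer sees a choice, he conditions his prior on the set of types that would make it. If that set has probability $p$, the usual divergences of the posterior from the prior depend on $p$ alone. Total variation is $1-p$, and the $\chi^2$ divergence is $1/p-1$. The Kullback--Leibler divergence is $-\log p$, and so are all R\'enyi divergences, including the max-divergence used in differential privacy.

\begin{definition}
A \textbf{loss function} is a continuously differentiable, strictly decreasing $g:(0,1]\to[0,\infty)$ with $g(1)=0$. It is \textbf{logarithmic} if $g(p)=-\lambda\log p$ for some $\lambda>0$. We put $g(0)=\sup g$, which may be infinite.
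\end{definition}

Fix a loss function $g$. A \emph{share system} is a family $\rho=(\rho_A)$, with $\rho_A\in\Delta_A^\circ$ for every menu $A$. We say that a type $u$ \emph{chooses $c$ against $\rho$} if
\begin{equation}\label{eq:choose}
u(c(A))-g\bigl(\rho_A(c(A))\bigr)>u(y)-g\bigl(\rho_A(y)\bigr)\quad\text{for all }A\in\A,\ y\in A\setminus\{c(A)\}.
\end{equation}
Now fix a prior $\mu$. If the observer expects shares $p\in\Delta^\circ_A$, the population responds with shares $\Phi_A(p)=F^\mu_A(-g(p))$, where $g$ acts coordinatewise. Level-$0$ consumers ignore privacy, so the shares at successive levels are
\[
\rho_A^0=F^\mu_A(0),\qquad \rho^k_A=\Phi_A(\rho_A^{k-1}).
\]
An \emph{equilibrium} is a share system with $\rho_A=\Phi_A(\rho_A)$ for all $A$. Thus equilibria have full support by definition. This only excludes outcomes in which an alternative goes unchosen because it is assigned an infinite loss. Admitting such outcomes would make every choice function trivially self-enforcing whenever $g$ is unbounded.

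\begin{definition}
A prior is \textbf{stable} if there is a share system $\rho$ such that, for each menu $A$, the iterates of $\Phi_A$ converge to $\rho_A$ from every point of $\Delta_A^\circ$.
\end{definition}

For a stable prior, $\rho$ is the unique equilibrium and $\rho^k\to\rho$.

\begin{definition}
A pair $(\mu,u)$ \textbf{rationalizes} a choice problem \textbf{at level $k$}, for $1\leq k<\infty$, if $u$ chooses $c$ against $\rho^{k-1}$. It does so \textbf{at level $\infty$} if $u$ chooses $c$ against an equilibrium.
\end{definition}

At finite levels this is a stronger requirement than that of CEW.

\begin{proposition}\label{prop:embed}
Let $u$ represent a linear order $\succeq$ on $X$. If $(\mu,u)$ rationalizes a choice problem at a finite level $k$, then the problem is level-$k$ rationalized by a monotone, separable order with projection $\succeq$.
\end{proposition}

\begin{proof}
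For each type $t$, let $\succeq_t^0$ order $X$ by $t$, breaking ties by a fixed order. Given the orders $\succeq_t^{j-1}$, put
\[
V^j(B)=g\bigl(\mu\{t:B\subseteq{\succeq_t^{j-1}}\}\bigr),\qquad B\in\B(\Y^{j-1}).
\]
Let $\succeq_t^j$ rank pairs $(x,B)$ by $t(x)-V^j(B)$. Break ties first in favor of smaller $|B|$, then by $\succeq_t^0$, and then by a fixed order on $\B(\Y^{j-1})$. Since $V^j$ is weakly increasing under inclusion, $\succeq_t^j$ is monotone. It is separable with projection $\succeq_t^0$.

We claim that $\mu\{t:T^j(A,x)\subseteq{\succeq_t^j}\}=\rho^j_A(x)$. This is clear for $j=0$. If it holds for $j-1$, then $V^j(T^{j-1}(A,y))=g(\rho_A^{j-1}(y))$ for all $y\in A$. Hence, outside a null set of types, $T^j(A,x)\subseteq{\succeq_t^j}$ exactly when $x$ maximizes $t-g(\rho^{j-1}_A)$ on $A$. This proves the claim. By the same identity for $V^k$, condition \eqref{eq:choose} with $\rho=\rho^{k-1}$ gives $T^k(A,c(A))\subseteq{\succeq_u^k}$.
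\end{proof}

\section{The rationalizability of level-1 choice}

This section treats a consumer who expects her choices to be taken at face value. We show that her ranking is unrestricted under every loss, and that her utility function is unrestricted only under logarithmic loss. We then turn to the additive model.

\subsection{Rankings and utility functions}

The case $w\equiv1$ of part (a) below is the known fact that every choice function is the plurality rule of some electorate \cite{Saari,DY}. We need a weighted version.

\begin{proposition}\label{prop:one}
Let $(X,\A,c)$ be a choice problem.
\begin{enumerate}[(a)]
\item For every $w:X\to(0,\infty)$ there is a prior such that, for each $A\in\A$, $c(A)$ is the unique maximizer of $\rho_A^0(x)/w(x)$ on $A$.
\item For every loss function and every linear order on $X$, the problem is rationalized at level $1$ by a pair $(\mu,u)$ in which $u$ represents that order.
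\item If the loss is logarithmic, then for every $u\in\R^X$ the problem is rationalized at level $1$ by some pair $(\mu,u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b_A\in\Delta_A^\circ$ be proportional to $w$ on $A$. Apply Lemma~\ref{lem:glue} with $m_A=\frac12(b_A+\mathbf 1_{\{c(A)\}})$ and $K_A=\{b_A,m_A\}$. Let $\mu$ be the law of $t+\log w$, where $t$ is drawn from a prior $\mu_\eps$ given by Lemma~\ref{lem:logit}. Then $\rho^0_A(x)=b_A(x)(1+\eps R_x(b_A))$, and for $y\in A\setminus\{c(A)\}$,
\[
R_{c(A)}(b_A)-R_y(b_A)=\tfrac12\bigl(1-b_A(c(A))+b_A(y)\bigr)>0.
\]
This proves (a). For (b), take $w\equiv1$. Then $c(A)$ has strictly the smallest loss in each menu, so every $u$ with small enough $\osc u$ chooses $c$ against $\rho^0$. For (c), take $w=e^{-u/\lambda}$, so that $u-g(\rho_A^0)=\lambda\log(\rho_A^0/w)$ on $A$.
\end{proof}

\subsection{Non-logarithmic losses}

To see why part (c) is special, consider the shares that make a given consumer indifferent among all the alternatives in a menu. Let $g$ be unbounded, with inverse $q:[0,\infty)\to(0,1]$. For a finite set $Z$, a function $a:Z\to\R$ and a nonempty $A\subseteq Z$, there is a unique $s(A)\geq-\min_Aa$ with $\sum_{x\in A}q(a(x)+s(A))=1$. The \emph{indifference shares} of $a$ are
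\[
b^a_A(x)=q\bigl(a(x)+s(A)\bigr).
\]
Thus $a-g(b_A^a)$ is constant on $A$. A share system on $Z$ is a \emph{random utility rule} if some random linear order on $Z$ puts each $x\in A$ first in $A$ with probability equal to its share.

\begin{lemma}\label{lem:rigid}
Let $g$ be unbounded. If $b^a$ is a random utility rule for every finite $Z$ and every $a:Z\to\R$, then $g$ is logarithmic.
\end{lemma}

\begin{proof}
Fix $p,p'>0$ with $p+p'<1$, and let
\[
S(r)=q(g(p)+r)+q(g(p')+r),\qquad r\geq-\min\{g(p),g(p')\}.
\]
This function decreases continuously and strictly from a value above $1$ toward $0$. For $\delta\in(0,1)$, define $r_\delta$ by $S(r_\delta)=(1-\delta)/2$, and put
\[
\alpha=g(\delta)-r_\delta,\qquad \omega=g\bigl((1-\delta)/2\bigr)-r_\delta .
\]
As $\delta\to0$, $r_\delta$ stays bounded and $\alpha\to\infty$. Fix $\delta$ so that $\alpha\geq0$ and $q(\alpha)+p+p'<1$.

Let $s\geq0$ and $N\geq2$. Take $Z=\{x,f\}\cup\{y_i,y_i',z_i:1\leq i\leq N\}$, with
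\begin{gather*}
a(x)=\alpha,\qquad a(y_i)=g(p),\qquad a(y_i')=g(p'),\qquad a(z_i)=\omega,\\
a(f)=g\bigl(1-q(\alpha+s)-S(s)\bigr)-s .
\end{gather*}
Consider a random order that generates $b^a$. Let $Y_i$ be the indicator that $x$ beats both $y_i$ and $y_i'$. Let $W_i$ be the indicator that $x$ beats $z_i$, and $I$ the indicator that $x$ beats $f$.

For $i\neq j$, each of the menus $\{x,y_i,y_i',y_j,y_j'\}$, $\{x,y_i,y_i',z_j\}$ and $\{x,z_i,z_j\}$ has $s(A)=r_\delta$, and so gives $x$ the share $\delta$. Hence
\[
\E[Y_iY_j]=\E[Y_iW_j]=\E[W_iW_j]=\delta ,
\]
and the variables $Y_i-W_i$ are pairwise orthogonal. The number
\[
d=\E[I(Y_i-W_i)]=b^a_{\{x,f,y_i,y_i'\}}(x)-b^a_{\{x,f,z_i\}}(x)
\]
depends on neither $i$ nor $N$. By the Cauchy--Schwarz inequality,
\[
N|d|\leq\Bigl(\E\Bigl[\Bigl(\sum_i(Y_i-W_i)\Bigr)^2\Bigr]\Bigr)^{1/2}\leq\sqrt N .
\]
As $N$ is arbitrary, $d=0$.

The choice of $a(f)$ gives $s(\{x,f,y_i,y_i'\})=s$. Since $d=0$ and $q$ is injective, also $s(\{x,f,z_i\})=s$. Comparing the shares in the two menus yields $q(\omega+s)=S(s)$. This holds for every $s\geq0$, and $s=0$ gives $\omega=g(p+p')$. Therefore
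\[
q\bigl(g(p+p')+s\bigr)=q\bigl(g(p)+s\bigr)+q\bigl(g(p')+s\bigr)
\]
whenever $p+p'<1$ and $s\geq0$. The continuous map $p\mapsto q(g(p)+s)$ on $(0,1]$ is thus linear, and its value at $1$ is $q(s)$. So $q(r+s)=q(r)q(s)$ for all $r,s\geq0$, which makes $q$ exponential.
\end{proof}

Choices give only inequalities, whereas the lemma concerns exact indifference. We bridge the gap by adding alternatives that must have very small shares.

\begin{proposition}\label{prop:only}
If $g$ is not logarithmic, there are a choice problem and a utility function $u$ such that no pair $(\mu,u)$ rationalizes the problem at level $1$.
\end{proposition}

\begin{proof}
If $g$ is bounded, take $c(\{x,y\})=x$ and $u(y)-u(x)>\sup g$. So let $g$ be unbounded, and suppose that every choice problem is rationalized at level $1$ with every $u$. We verify the hypothesis of Lemma~\ref{lem:rigid}.

Fix $Z$, $a$ and $\delta\in(0,1)$. Let $X=Z\cup\{x^*:x\in Z\}$, where the $x^*$ are new alternatives. Put $u=a$ on $Z$ and $u(x^*)=\max a+g(\delta)$. For all $x\in A\subseteq Z$, let the data specify $c(A\cup\{x^*\})=x$. Take a rationalizing prior, fix $x\in A\subseteq Z$, and write $r=\rho^0_{A\cup\{x^*\}}$ and $b=b_A^a$.

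Since $x$ is chosen over $x^*$, we have $g(r(x^*))>g(\delta)$, so $r(x^*)<\delta$. Suppose that $r(x)<b(x)$. Since $x$ is chosen from the menu, every $y\in A$ satisfies
\[
g(r(y))\geq a(y)-a(x)+g(r(x))>a(y)-a(x)+g(b(x))=g(b(y)).
\]
The numbers $b(y)-r(y)$, for $y\in A$, are then all positive, and their sum is $r(x^*)<\delta$. So in every case $r(x)>b(x)-\delta$. Removing $x^*$ can only raise the level-$0$ share of $x$, and therefore $\rho^0_A(x)>b_A^a(x)-\delta$.

The restriction of $\rho^0$ to $Z$ is a random utility rule. Let $\delta\to0$, and pass to a convergent subsequence of the corresponding distributions on the linear orders of $Z$. The limit gives each $x\in A$ a share of at least $b_A^a(x)$. Shares sum to one, so the limit generates $b^a$. By Lemma~\ref{lem:rigid}, $g$ is logarithmic.
\end{proof}

\subsection{Additive privacy preferences}

CEW's additive model charges a separate price for each revealed comparison. At level $k$, it evaluates $(x,B)\in\Y^k$ by $u(x)-\sum_{e\in B}v(e)$, for some $v\geq0$ on $\Y^{k-1}\times\Y^{k-1}$. Say that $(u,v)$ \emph{additively rationalizes} a choice problem at level $k$ if, in each $A\in\A$, the value of $(x,T^{k-1}(A,x))$ is uniquely maximized at $x=c(A)$. CEW study $k=1$, where the model can be refuted.

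\begin{proposition}\label{prop:add}
Let $(X,\A,c)$ be a choice problem and let $u\in\R^X$. Suppose that either $k\geq2$, or $k=1$ and the problem has some additive rationalization at level $1$. Then there is $v>0$ such that $(u,v)$ additively rationalizes the problem at level $k$.
\end{proposition}

\begin{proof}
Let $k=1$, and let $(u_0,v_0)$ be an additive rationalization. Put $f=u_0-u$ and $v(x,y)=v_0(x,y)+f(y)+M$, with $M$ large enough that $v>0$. Then
\[
u(x)-\sum_{y\in A\setminus\{x\}}v(x,y)=u_0(x)-\sum_{y\in A\setminus\{x\}}v_0(x,y)-\sum_{y\in A}f(y)-M(|A|-1).
\]
The last two terms do not depend on $x$, so the choices are unchanged.

Let $k\geq2$. Each element of $T^{k-1}(A,x)$ has first coordinate $(x,T^{k-2}(A,x))$, from which both $x$ and $A$ can be read off. So the sets $T^{k-1}(A,x)$ are pairwise disjoint, and each has $|A|-1$ elements. Put $v=1$ on the sets $T^{k-1}(A,c(A))$, and $v=2+\osc u$ elsewhere. Every departure from $c(A)$ then raises the cost by more than $\osc u$.
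\end{proof}

\section{Higher order reasoning and equilibrium}

We now let Alice reason about BB to any depth, and let BB be right about her.

\subsection{Rationalizability at all levels}

To control the iteration, we keep shares away from zero by adding a few consumers with very strong tastes.

\begin{lemma}\label{lem:tail}
For each loss function $g$ there is a prior $\zeta$ under which every difference $t(x)-t(y)$, $x\neq y$, has a bounded density, and such that
\[
\min F_A^\zeta(v)\geq2^{-n-1}\sqrt a\qquad\text{whenever }a\in(0,1]\text{ and }-g(a)\leq v\leq0 .
\]
\end{lemma}

\begin{proof}
Let $t(x)=\xi_x+\theta_x\,g(U_x^2)$, where $\xi_x$ is standard normal, $\theta_x$ is a uniform sign, $U_x$ is uniform on $(0,1)$, and all are independent. The normal terms give the claims about densities. We have $t(x)>g(a)$ with probability at least $\sqrt a/4$, and $t(y)<0$ with probability $1/2$. If $t(x)>g(a)$ and $t(y)<0$ for all $y\neq x$, then $x$ maximizes $t+v$.
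\end{proof}

Our main result follows. By Proposition~\ref{prop:embed}, part (a) contains Theorem~1 of \cite{CEW}.

\begin{theorem}\label{thm:main}
Let $g$ be a loss function.
\begin{enumerate}[(a)]
\item For every choice problem and every linear order $\succeq$ on $X$, there are a stable prior $\mu$ and a utility function $u$ representing $\succeq$ such that $(\mu,u)$ rationalizes the problem at every level $k=1,2,\dots,\infty$.
\item If $g$ is logarithmic, then $u$ in (a) can be any utility function specified in advance. If $g$ is not logarithmic, some choice problem and some $u$ admit no rationalizing prior at level $1$.
\item If $g$ is unbounded, then for every choice problem and every $u$ there is a prior $\mu$ such that $(\mu,u)$ rationalizes the problem at every level $k=2,3,\dots,\infty$. If $g$ is bounded, some choice problem and some $u$ admit no rationalizing prior at any level.
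\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Parts (a) and (b).} In view of Propositions~\ref{prop:one} and~\ref{prop:only}, it suffices to prove the following: if $(\nu,u)$ rationalizes a problem at level $1$, then there is a stable $\mu$ such that $(\mu,u)$ rationalizes it at all levels.

Let $\nu_\eta$ be the convolution of $\nu$ with a centered normal distribution of covariance $\eta^2\mathrm{Id}$. Put $\pi=(1-\eta)\nu_\eta+\eta\zeta$ and $r_A=F_A^\pi(0)$. As $\eta\to0$, $r_A$ converges to $F_A^\nu(0)$. Fix $\eta\in(0,1)$ so small that $u$ chooses $c$ against $r$. Under $\pi$ the differences $t(x)-t(y)$ have bounded densities, so each $F^\pi_A$ is Lipschitz.

Let $\mu=\pi^\sigma$, with $\sigma\geq1$ to be chosen. Then $\rho^0=r$ and $\Phi_A(p)=F_A^\pi(-g(p)/\sigma)$. With $\kappa=\eta2^{-n-1}$, Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:floor}
\min\rho^0_A\geq\kappa,\qquad\min\Phi_A(p)\geq\kappa\sqrt{\min p}.
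\end{equation}
So the compact set $D_A=\{p\in\Delta_A:\min p\geq\kappa^2/2\}$ contains $\rho_A^0$ and is mapped into itself. Every orbit in $\Delta_A^\circ$ enters $D_A$, because \eqref{eq:floor} implies
\[
\min\Phi_A^j(p)\geq\kappa^2\bigl(\min p/\kappa^2\bigr)^{2^{-j}}.
\]
The set $D_A$ does not depend on $\sigma$, and $g$ is bounded and Lipschitz on $[\kappa^2/2,1]$. Hence, on $D_A$, the map $\Phi_A$ has Lipschitz constant $O(1/\sigma)$ and takes values within $O(1/\sigma)$ of $r_A$. For large $\sigma$ it is a contraction, so $\mu$ is stable. Moreover, all the $\rho^k$ and their limit are then so close to $r$ that the strict inequalities \eqref{eq:choose} hold for each of them.

\emph{Part (c).} If $g$ is bounded, the two-element example in Proposition~\ref{prop:only} applies at every level. Let $g$ be unbounded. For $\beta>0$, call $p\in\Delta_A^\circ$ \emph{$\beta$-tilted} if $g(p(y))-g(p(c(A)))>\beta$ for all $y\in A\setminus\{c(A)\}$. By Proposition~\ref{prop:one}(a), there are a prior $\nu$ and $\beta>0$ such that every $F^\nu_A(0)$ is $\beta$-tilted. Choose $\delta\in(0,1/2)$ with
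\[
g(\delta)-g(1-\delta)>\max\{\beta,\osc u\}.
\]
Let $\mu=(1-\eta)\nu^\sigma+\eta\zeta$. Its level-$0$ shares do not depend on $\sigma$. Choose $\eta\in(0,\delta/2]$ so small that they are $\beta$-tilted. Then choose $\sigma>0$ so small that $\nu^\sigma\{t:\osc t<\beta\}\geq1-\delta/2$.

Against a $\beta$-tilted $p$, every type with $\osc t<\beta$ picks $c(A)$, so $\Phi_A(p)(c(A))\geq1-\delta$. The bounds \eqref{eq:floor} hold again, with $\kappa=\eta2^{-n-1}$. Every point of the compact convex set
\[
D'_A=\{p\in\Delta_A:p(c(A))\geq1-\delta,\ \min p\geq\kappa^2\}
\]
is $\beta$-tilted. It follows that $\rho^1_A\in D_A'$ and $\Phi_A(D'_A)\subseteq D'_A$. So $D_A'$ contains $\rho_A^k$ for all $k\geq1$, and by Brouwer's theorem it contains a fixed point of $\Phi_A$. By the choice of $\delta$, type $u$ strictly prefers $c(A)$ against every point of $D'_A$.
\end{proof}

\subsection{The rationalizability of market shares}

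In the proof of parts (a) and (b), Alice is unusual: most other consumers have tastes so strong that privacy hardly moves them. BB might hope that the behavior of a whole population is more disciplined. Whether he is right depends on the loss function.

\begin{theorem}\label{thm:pop}
If $g(p)=-\lambda\log p$, then for every share system $\rho$ and every $\delta>0$ there is a stable prior $\mu$ with $|d\mu/d\gamma^\lambda-1|\leq\delta$ whose equilibrium is $\rho$. If $g$ is not logarithmic, then some share system, on some finite $X$, is not an equilibrium for any prior.
\end{theorem}

Under $\gamma^\lambda$ itself, every share system is an equilibrium. The theorem says that a small perturbation can single out any one of them, on all menus at once.

\begin{proof}
\emph{Logarithmic loss.} By rescaling utilities we may take $\lambda=1$. Apply Lemma~\ref{lem:glue} with $m_A=\rho_A$ and any compact sets $K_A\subseteq\Delta^\circ_A$ containing these points. Let $\mu=\mu_\eps$ be given by Lemma~\ref{lem:logit}. Take $\eps<\min\{1,1/C\}$ so small that $C\eps\leq\delta$ and $\eps\Lambda\leq1$, where $\Lambda$ is a Lipschitz constant of $\nabla H$ on $\Delta_X$. By \eqref{eq:rep},
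\[
\Phi_A(p)(x)=p(x)\bigl(1+\eps R_x(p)\bigr).
\]

Let $Q(p)=\sum_xp(x)R_x(p)^2$, a continuous function on $\Delta_X$. If $p$ has support $B$, then $Q(p)=0$ exactly when $p$ is a critical point of $H$ on $\Delta_B^\circ$. The point $\rho_B$ is critical, since $\nabla H(\rho_B)=M\mathbf 1_{X\setminus B}$. By strict concavity it is the only one. So the zeros of $Q$ are the finitely many points $\rho_B$.

Take $p_0\in\Delta_A^\circ$ and let $p_{j+1}=\Phi_A(p_j)$. Then
\[
\langle\nabla H(p_j),p_{j+1}-p_j\rangle=\eps Q(p_j),\qquad\|p_{j+1}-p_j\|_2^2\leq\eps^2Q(p_j),
\]
and hence
\[
H(p_{j+1})-H(p_j)\geq\eps Q(p_j)-\tfrac12\Lambda\eps^2Q(p_j)\geq\tfrac12\eps Q(p_j).
\]
Since $H$ is bounded on $\Delta_X$, we get $Q(p_j)\to0$. The sequence therefore has finitely many limit points and its steps tend to zero, so it converges to $\rho_B$ for some $B\subseteq A$. If some $y$ belonged to $A\setminus B$, then $R_y(p_j)\to R_y(\rho_B)=M>0$. The positive numbers $p_j(y)$ would eventually increase, and could not converge to $\rho_B(y)=0$. Thus $B=A$, as required.

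\emph{Other unbounded losses.} By Lemma~\ref{lem:rigid}, some $b^a$ is not a random utility rule. Suppose that it is an equilibrium for a prior $\mu$. Since $g(b_A^a)-a$ is constant on $A$, the share $b^a_A(x)$ is the $\mu$-probability that $x$ maximizes $t-a$ on $A$. This makes $b^a$ a random utility rule, a contradiction.

\emph{Bounded losses.} Let $\theta=g(1/3)-g(2/3)>0$, and choose $N\geq2$ with $\sup g-g(1/N)<\theta$. Let $X=\{y,x_1,\dots,x_{3N}\}$. Give $y$ the share $1/3$ in each menu $\{y,x_i\}$. In each menu consisting of $y$ and $N$ of the $x_i$, give $y$ a share $\eta>0$ and divide the rest equally. Specify the other menus arbitrarily.

Suppose that these shares are an equilibrium for $\mu$. Each event $E_i=\{t(y)-t(x_i)>\theta\}$ then has probability $1/3$. The number $J$ of these events that occur has mean $N$ and is at most $3N$, so $\mu\{J\geq N\}\geq1/(3N)$. On the other hand, a type that lies in $N$ given events $E_i$ picks $y$ from the corresponding menu, because $g(\eta)-g((1-\eta)/N)<\theta$. Hence $\mu\{J\geq N\}\leq\binom{3N}{N}\eta$. For small $\eta$ this is a contradiction.
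\end{proof}

Under logarithmic loss we can now make Alice's behavior typical, using a prior that barely depends on the data.

\begin{corollary}\label{cor:typical}
Let $g(p)=-\lambda\log p$. For every choice problem, every $u\in\R^X$ and every $\delta\in(0,1)$, there is a stable prior $\mu$ with $|d\mu/d\gamma^\lambda-1|\leq\delta$ such that:
\begin{enumerate}[(a)]
\item the set $E$ of types that choose $c$ against the equilibrium contains $u$, and $\mu(E)\geq1-\delta$;
\item the distribution of rankings of $X$ under $\mu(\cdot\mid E)$ is within $2\delta$ of uniform in total variation;
\item every type in some neighborhood of $0$ chooses $c$ at all levels $1,2,\dots,\infty$. Every ranking of $X$ is represented by such a type.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\rho_A=(1-\alpha)\mathbf 1_{\{c(A)\}}+\alpha\mathbf 1_A/|A|$, where $\alpha>0$ is so small that $2^n\alpha\leq\delta$ and $u$ chooses $c$ against $\rho$. Use the construction in Theorem~\ref{thm:pop}, taking $K_A$ to be the segment from $\mathbf 1_A/|A|$ to $\rho_A$. A union bound over menus gives (a). In total variation, $\mu(\cdot\mid E)$ is within $\delta$ of $\mu$, and $\mu$ is within $\delta$ of $\gamma^\lambda$. Rankings are uniform under $\gamma^\lambda$, which gives (b).

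For (c), let $m=|A|\geq2$ and $s^*=\rho_A(c(A))$. Take $p\in K_A$ and put $s=p(c(A))$. By Lemma~\ref{lem:glue}, $\Phi_A(p)$ gives equal shares to the alternatives other than $c(A)$, and gives $c(A)$ the share
\[
s+\eps\,\frac{m}{m-1}\,s(1-s)\,(s^*-s).
\]
The coefficient of $s^*-s$ lies in $(0,1)$, so $\Phi_A$ moves $p$ along $K_A$ toward $\rho_A$. Since $\rho_A^0=\Phi_A(\mathbf 1_A/m)$, it follows that
\[
1/m<\rho_A^0(c(A))\leq\rho_A^1(c(A))\leq\dots\leq s^*.
\]
The loss from $c(A)$ is thus smaller than that from any other alternative, by a positive margin that is uniform over levels and menus. Every type whose oscillation is below this margin chooses $c$.
\end{proof}

\section{Related work}

The closest work is \cite{CEW}, from which we take the question, the hierarchy and the additive model. Gradwohl and Smorodinsky \cite{GS} study equilibria between a privacy-concerned agent and a Bayesian observer, and characterize when full pooling is an equilibrium. Chen, Sheffet and Vadhan \cite{CSV} also study equilibrium play by privacy-concerned agents. Our level $\infty$ is an equilibrium in the spirit of \cite{GS}. The difference is that we ask what one prior implies across many menus, and we do not use beliefs off the equilibrium path. Measuring privacy loss by the Kullback--Leibler divergence between posterior and prior follows Eilat, Eliaz and Mu \cite{EEM}, who use it in mechanism design.

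That plurality outcomes on different menus are unrestricted goes back to Saari \cite{Saari}; see also Dogan and Yildiz \cite{DY}. Proposition~\ref{prop:one}(b) is a direct consequence of that fact. The change of variables in the level-$1$ half of Proposition~\ref{prop:add} is a form of the shift invariance of pairwise context-effect models; see \cite{SPU}.

Our equilibrium condition is a discrete choice model with social interactions, as in Brock and Durlauf \cite{BD}. Theorem~\ref{thm:pop} is in the tradition of the Sonnenschein--Mantel--Debreu theorem \cite{Debreu}, and of the result of Haile, Horta\c{c}su and Kosenok \cite{HHK} that quantal response equilibrium can fit any behavior in a single game. The map \eqref{eq:rep} is a discrete replicator dynamic, and the use of $H$ as a Lyapunov function is standard \cite{HSig}.

Indifference shares are the additive perturbed utility rules of Fudenberg, Iijima and Strzalecki \cite{FIS}. Hofbauer and Sandholm \cite{HS} show that one such rule, corresponding to $g(p)=1/p-1$, has no additive random utility representation with four or more alternatives. Feng, Li and Wang \cite{FLW} locate the gap between these classes of models in conditions on higher derivatives. Lemma~\ref{lem:rigid} shows that every non-logarithmic unbounded loss fails for some number of alternatives, even if general random orders are allowed. We do not know of an earlier statement of this fact.

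\section{Concluding remarks}

Alice's excuse survives both of BB's objections. She can measure privacy exactly as he would, and he can be correct about how she reasons, and her choices alone still say nothing about her ranking to an analyst who does not know the prior.

Identification can come from a different kind of data. Suppose that the loss is logarithmic with known $\lambda$, and that the analyst observes both Alice's choices and the equilibrium shares. By Theorem~\ref{thm:pop} the shares can always be explained, so the utility functions consistent with the data are exactly the solutions of the linear inequalities \eqref{eq:choose}. In particular, whenever Alice passes over an alternative that is at least as popular as the one she picks, she reveals a strict preference for her pick.

Like CEW, we charge the privacy loss menu by menu, and this assumption cannot be dropped. Suppose instead that Alice selects a whole choice function $c$, and receives $\sum_{A\in\A}u(c(A))$ minus $g$ of the probability that the previous level selects $c$. By induction, at each finite level every type without ties selects a choice function that maximizes some linear order. Indeed, any other choice function has probability zero and incurs the loss $g(0)$. If $g(0)$ is finite, it is worse than choosing truthfully. If $g(0)$ is infinite, it is worse than any choice function of positive probability. The strong axiom of revealed preference therefore returns.

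One question remains open. For an unbounded loss that is not logarithmic, Theorem~\ref{thm:main}(c) explains any choices with any utility function in equilibrium, but we have not determined whether that equilibrium can always be made unique.

\begin{thebibliography}{99}

\bibitem{BD}
William A. Brock and Steven N. Durlauf.
\newblock A multinomial-choice model of neighborhood effects.
\newblock {\em American Economic Review}, 92(2):298--303, 2002.

\bibitem{CSV}
Yiling Chen, Or Sheffet, and Salil Vadhan.
\newblock Privacy games.
\newblock {\em ACM Transactions on Economics and Computation}, 8(2), 2020.

\bibitem{CEW}
Rachel Cummings, Federico Echenique, and Adam Wierman.
\newblock The empirical implications of privacy-aware choice.
\newblock {\em Operations Research}, 64(1):67--78, 2016.
\newblock Numbering follows arXiv:1401.0336.

\bibitem{Debreu}
Gerard Debreu.
\newblock Excess demand functions.
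\newblock {\em Journal of Mathematical Economics}, 1(1):15--21, 1974.

\bibitem{DY}
Serhat Dogan and Kemal Yildiz.
\newblock Every choice function is pro-con rationalizable.
\newblock {\em Operations Research}, 71(5), 2023.

\bibitem{EEM}
Ran Eilat, Kfir Eliaz, and Xiaosheng Mu.
\newblock Bayesian privacy.
\newblock {\em Theoretical Economics}, 16(4):1557--1603, 2021.

\bibitem{FLW}
Guiyun Feng, Xiaobo Li, and Zizhuo Wang.
\newblock Analysis of discrete choice models: A welfare-based framework.
\newblock arXiv:1503.01854, 2015.

\bibitem{FMB13}
Mogens Fosgerau, Daniel McFadden, and Michel Bierlaire.
\newblock Choice probability generating functions.
\newblock {\em Journal of Choice Modelling}, 8:1--18, 2013.

\bibitem{FIS}
Drew Fudenberg, Ryota Iijima, and Tomasz Strzalecki.
\newblock Stochastic choice and revealed perturbed utility.
\newblock {\em Econometrica}, 83(6):2371--2409, 2015.

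\bibitem{GS}
Ronen Gradwohl and Rann Smorodinsky.
\newblock Perception games and privacy.
\newblock {\em Games and Economic Behavior}, 104:293--308, 2017.

\bibitem{HHK}
Philip A. Haile, Ali Horta\c{c}su, and Grigory Kosenok.
\newblock On the empirical content of quantal response equilibrium.
\newblock {\em American Economic Review}, 98(1):180--200, 2008.

\bibitem{HS}
Josef Hofbauer and William H. Sandholm.
\newblock On the global convergence of stochastic fictitious play.
\newblock {\em Econometrica}, 70(6):2265--2294, 2002.

\bibitem{HSig}
Josef Hofbauer and Karl Sigmund.
\newblock {\em Evolutionary Games and Population Dynamics}.
\newblock Cambridge University Press, 1998.

\bibitem{McF78}
Daniel McFadden.
\newblock Modelling the choice of residential location.
\newblock In {\em Spatial Interaction Theory and Planning Models}, pages 75--96. North-Holland, 1978.

\bibitem{Saari}
Donald G. Saari.
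\newblock A dictionary for voting paradoxes.
\newblock {\em Journal of Economic Theory}, 48(2):443--475, 1989.

\bibitem{SPU}
Arjun Seshadri, Alexander Peysakhovich, and Johan Ugander.
\newblock Discovering context effects from raw choice data.
\newblock In {\em Proceedings of the 36th International Conference on Machine Learning}, 2019.

\end{thebibliography}

\end{document}
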